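\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{asm}{Assumption}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\toP}{\stackrel{p}{\rightarrow}}

\title{Many-Server Queues with Random Service Time Distributions\\ in the Halfin--Whitt Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study many-server queues in which every server has its own, randomly drawn, service time distribution. We show that on the diffusion scale a non-idling routing policy acts through a single term, obtained by convolving the idleness of each server with its renewal function. When the renewal densities are regular, this gives tightness under every policy and a stochastic Volterra equation for all limit points. For exponential servers, it removes the uniform integrability hypothesis from the limit theorem of B\"uke and Qin, and a reflection term can then appear. For longest-idle-server-first and random routing we identify the limit without assuming densities, under a moment condition that we prove to be necessary.
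\end{abstract}

\section{Introduction}

Agents in a large service system work at different speeds, and their service times are seldom exponential. Atar~\cite{atar} modelled the first feature by giving exponential servers i.i.d.\ random rates. B\"uke and Qin~\cite{bq} extended his analysis to general routing policies by means of the \emph{fairness process} $\eta_t$, the distribution of cumulative idleness over service rates. Their main theorem says that, if the fairness processes converge and are uniformly integrable, the scaled system length converges to a solution of
\begin{equation}\label{eq:bq}
\xi(t)=\xi_0+\sigma W(t)+\beta t+\langle\iota,\eta_t\rangle\int_0^t\xi^-(s)ds-\gamma\int_0^t\xi^+(s)ds,
\end{equation}
where $\langle\iota,\eta_t\rangle$ is the mean of $\eta_t$. They suggest heterogeneous non-exponential service as a direction for further work. This paper carries out that extension.

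We let each server have a random type, which determines its whole service time distribution. Idling delays all later completions of a server, and we call the number of completions that are overdue for this reason its \emph{backlog}. Theorem~\ref{thm:backlog} shows that the total backlog is approximated, uniformly in time, by the sum over the servers of the idleness process convolved with the renewal function. It holds for every policy and requires only a moment condition on the service distributions.

Our main result, Theorem~\ref{thm:main}, follows when the renewal functions have regular densities. It gives tightness under every policy and replaces the fairness term in \eqref{eq:bq} by a Volterra integral and a nondecreasing process $L$. For exponential servers its only condition on the rates is a finite second moment, and it assumes neither convergence nor uniform integrability of the fairness processes. The term $L$ does occur: slowest-server-first routing with unbounded rates has a reflected limit (Theorem~\ref{thm:priority}). An example shows that tightness under all policies fails if regularity is dropped.

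For the two standard blind policies, longest-idle-server-first (LISF) and random routing, regularity is not needed. Let $\mu$ and $m$ be the rate and the renewal function of a random server. Theorem~\ref{thm:blind} shows that both policies lead to the same convolution equation, whose kernel is the size-biased renewal function $\Ebb[\mu\,m(t)]/\Ebb[\mu]$. The theorem covers lattice distributions and service times of infinite variance. Its moment condition is just that this kernel be finite, and when the kernel is infinite no policy gives a tight sequence.

\subsection{Notation}

We write $x^\pm=\max\{\pm x,0\}$, $|f|_{*,T}=\sup_{0\le t\le T}|f(t)|$, $\langle f,\nu\rangle=\int f\,d\nu$ and
$f*m(t)=\int_{(0,t]}f(t-s)\,dm(s)$.
Functions of time vanish on the negative half-line. A sequence of processes is $C$-tight if it is tight in the $J_1$ topology and its limit points are continuous. When applied to processes, $o_p(\cdot)$ and $O_p(\cdot)$ are uniform over the time interval in question. An event holds with high probability (w.h.p.) if its probability tends to one. The letter $K$ denotes constants that do not depend on $n$.

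\section{Related Literature}

The scaling is that of Halfin and Whitt~\cite{hw}. For identical servers with a general service distribution, Reed~\cite{reed} obtained a convolution equation for the limit and expressed it through the renewal function; see also Kaspi and Ramanan~\cite{kr}. Routing does not affect the system length in these models.

For heterogeneous exponential servers, Armony~\cite{armony} studied fastest-server-first (FSF) routing between finitely many pools. Atar~\cite{atar} treated i.i.d.\ rates under LISF, and under FSF for bounded rates. He also found the asymptotic length of an idle period under LISF, which guides our proof of Theorem~\ref{thm:blind}. B\"uke and Qin~\cite{bq} added abandonment and general policies, and treated slowest-server-first (SSF) routing for bounded rates. Their framework has since been applied to strategic servers~\cite{bdp} and to load balancing~\cite{bmt}, in both cases for exponential servers with bounded rates.

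The closest work on heterogeneous non-exponential servers is that of Reed and Shaki~\cite{rs}. They consider finitely many pools, each with its own service distribution, under policies that route to the pool with the largest weighted cumulative idleness. Starting from a conservation of flow identity, they obtain a stochastic convolution equation. We know of no earlier limit theorem that combines non-exponential service with arbitrary routing or with a continuum of server types.

Comparing a many-server queue with a superposition of stationary renewal processes is a device of Gamarnik and Goldberg~\cite{gg} and He~\cite{he}. We also use a standard chaining bound for monotone processes~\cite{pollard} and inequalities of Bercu and Touati~\cite{bt} and Feige~\cite{feige}.

\section{Dynamics of the System Processes}

The $n$th system has $n$ servers and one queue. Arrivals form a renewal process $A^n$ with interarrival times $u_i/\lambda^n$, where the $u_i>0$ are i.i.d.\ with mean $1$ and variance $c_a^2<\infty$. The types $\theta_1,\theta_2,\dots$ of the servers are i.i.d.\ elements of a Polish space $\Theta$. A server of type $\theta$ has a service distribution $G_\theta$ on $(0,\infty)$, measurable in $\theta$, with finite mean $1/\mu_\theta$. Put $m_\theta=\sum_{l\ge1}G_\theta^{*l}$ and $U_\theta=\one_{[0,\infty)}+m_\theta$. We abbreviate the subscript $\theta_k$ to $k$, and omit it for a generic random type. We use the standard facts
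\begin{equation}\label{eq:renewal}
\int U(u-v)G(dv)=m(u),\qquad U(s+t)\le U(s)+U(t),\qquad \mu t\le U(t),
\end{equation}
for $u\in\mathbb R$ and $s,t\ge0$.

\begin{asm}\label{a:hw}
$\bar\mu:=\Ebb[\mu]<\infty$ and $n^{-1/2}(\lambda^n-n\bar\mu)\to\hat\lambda\in\mathbb R$.
\end{asm}
\begin{asm}\label{a:mom}
$\Ebb[\mu\,U(1)]<\infty$.
\end{asm}
Assumption~\ref{a:mom} implies $\Ebb[\mu^2]<\infty$, and is equivalent to it for exponential servers.

Given the types, let $v_{kj}$, $j\ge0$, be independent, where $v_{k0}$ has the equilibrium density $\mu_k(1-G_k)$ and $v_{kj}\sim G_k$ for $j\ge1$. If server $k$ is initially busy, its residual service time is $v_{k0}$. The $j$th service that it begins lasts $v_{kj}$. Let $X^n(t)$ be the number of customers in the system, $I_k(t)$ the indicator that server $k$ is idle, $D_k(t)$ its number of completions, and $\calI=\{k:I_k(0)=1\}$. Given the types, the initial state is independent of the $v_{kj}$. Waiting customers abandon at rate $\gamma\ge0$. Thus, with a unit Poisson process $\Pi$,
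\begin{equation}\label{eq:balance}
X^n(t)=X^n(0)+A^n(t)-\sum_{k=1}^nD_k(t)-\Pi\Big(\gamma\int_0^t(X^n(s)-n)^+ds\Big).
\end{equation}
The processes $A^n$ and $\Pi$ are independent of each other and of the remaining primitives. Simultaneous events are processed one at a time, with arrivals last.

A \emph{policy} selects a server for each arrival that finds idle servers. Its choice may depend on the types, the initial state, $A^n$, $\Pi$, independent randomization, and the durations of the services already begun. Service is non-preemptive and non-idling, so that $\sum_kI_k=(X^n-n)^-$. The policy may vary with $n$. We set
\[
\hat X^n=n^{-1/2}(X^n-n),\qquad \hat I_k=n^{-1/2}I_k,\qquad \hat I^n=\sum_k\hat I_k,\qquad J_k(t)=\int_0^tI_k(s)ds,
\]
\[
Y^n(t)=n^{-1/2}\sum_{k\in\calI}(\mu_kt-m_k(t)),\qquad \hat\sigma^n=n^{-1/2}\sum_{k=1}^n(\mu_k-\bar\mu).
\]

\begin{asm}\label{a:init}
$(\hat X^n(0),Y^n,\hat\sigma^n)\Rightarrow(\xi_0,Y,\tilde\sigma)$ with $Y$ continuous, and $n^{-1}\sum_{k\in\calI}U_k(1)^2\toP0$.
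\end{asm}
Since $|\calI|=O_p(\sqrt n)$, the last condition is automatic when $\Ebb[U(1)^2]<\infty$. We have $Y^n=0$ if service is exponential or if no server is initially idle.

\subsection{Analysis of the Free Service Processes}

For $j\ge1$ let $\sigma^*_{kj}=v_{k0}+\dots+v_{k,j-1}$ and $\sigma_{kj}=\sigma^*_{kj}-v_{k0}I_k(0)$. Let $N_k^*$ and $N_k$ be the counting processes of these two sequences. They coincide for $k\notin\calI$. Given the types and $\calI$, the process $N_k^*$ is a stationary renewal process, with
\[
\Ebb N_k^*(t)=\mu_kt,\qquad \Ebb N_k^*(t)^2=\mu_kt+2\mu_k\int_0^tm_k(s)ds\le 2U_k(t)^2,
\]
while for $k\in\calI$ we have $\Ebb N_k(t)=U_k(t)$ and $\Ebb N_k(t)^2\le2U_k(t)^2$. By \eqref{eq:renewal}, Assumption~\ref{a:mom} says exactly that the unconditional moment $\Ebb N_1^*(t)^2$ is finite for one, or equivalently every, $t>0$.

Server $k$ would begin its $j$th service at $\sigma_{kj}$ if it never idled. Let $c_{kj}$ be the time at which it actually becomes available for that service, and $\tau_{kj}$ the time at which the service begins. Then $c_{k1}=\sigma_{k1}$, $c_{k,j+1}=\tau_{kj}+v_{kj}$, and the idle periods are the intervals $[c_{kj},\tau_{kj})$. The \emph{backlog} of the server is
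\begin{equation}\label{eq:backlogdef}
B_k(t):=\#\{j:\sigma_{kj}\le t<c_{kj}\}=N_k(t)-N_k(t-J_k(t))=N_k(t)-I_k(0)-D_k(t).
\end{equation}

\begin{lemma}\label{l:mono}
Let $(f_k,g_k)$, $k\le n$, be independent pairs of nonnegative, nondecreasing, right-continuous, integrable processes on $[0,T]$. Put $F_k=f_k(T)\vee g_k(T)$, $F^2=\sum_kF_k^2$ and $\rho^2=\sup_t\sum_k(f_k(t)-g_k(t))^2$. Then, with a universal constant $K$,
\[
\Ebb\Big|\sum_k\big(f_k-g_k-\Ebb[f_k-g_k]\big)\Big|_{*,T}\le K(\Ebb F)^{1/2}(\Ebb\rho)^{1/2}\le K\,\Ebb F .
\]
\end{lemma}
\begin{proof}
Symmetrize with independent signs and condition on the processes. The squared Euclidean distance between the vectors $(f_k-g_k)_k$ at two times is at most the increment of $\sum_kF_k(f_k+g_k)$, which is nondecreasing with values in $[0,2F^2]$. These vectors and the origin are therefore covered by $2+2F^2/\epsilon^2$ sets of diameter $\epsilon$. They lie in the ball of radius $\rho\le F$. Dudley's entropy bound~\cite[Corollary 2.2.8]{vw} gives $K\int_0^\rho(\log(2+2F^2/\epsilon^2))^{1/2}d\epsilon\le K\sqrt{F\rho}$, and we conclude by Cauchy--Schwarz.
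\end{proof}

The part of the dynamics that does not depend on the policy is
\[
\Xi^n=\hat X^n(0)+Y^n+n^{-1/2}\Big(A^n-\sum_kN_k^*\Big).
\]
Let $W$ be a standard Brownian motion, and $S$ a centered Gaussian process with stationary increments and variance $\Ebb[\mu t+2\mu\int_0^tm(s)ds-\mu^2t^2]$. Taking $W$, $S$ and $(\xi_0,Y,\tilde\sigma)$ independent, define
\[
\Xi(t)=\xi_0+Y(t)+c_a\sqrt{\bar\mu}\,W(t)-S(t)+(\hat\lambda-\tilde\sigma)t .
\]
We localize with $\zeta^n=\inf\{t:\int_0^t|X^n(s)-n|ds\ge n^{3/4}\}$. If $|\hat X^n|_{*,T\wedge\zeta^n}$ is tight, then $\zeta^n>T$ w.h.p.

\begin{lemma}\label{l:free}
Under Assumptions~\ref{a:hw}--\ref{a:init}, $\Xi$ is continuous and $\Xi^n\Rightarrow\Xi$. For every $T$ and every Borel set $H\subset\Theta$,
\begin{equation}\label{eq:initial}
\Big|\sum_{k\in\calI,\,\theta_k\in H}(N_k(t)-U_k(t))\Big|_{*,T}+\Big|\sum_{k\in\calI,\,\theta_k\in H}(N_k^*(t)-\mu_kt)\Big|_{*,T}=o_p(\sqrt n).
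\end{equation}
Also $\sum_kN_k(T)^2=O_p(n)$ and $\max_kN_k(T)=o_p(\sqrt n)$. Under any policies, on $[0,T\wedge\zeta^n]$,
\begin{equation}\label{eq:exact}
\hat X^n(t)=\Xi^n(t)+n^{-1/2}\sum_kB_k(t)-\gamma\int_0^t\hat X^n(s)^+ds+o_p(1).
\end{equation}
\end{lemma}
\begin{proof}
Let $\hat S^n(t)=n^{-1/2}\sum_k(N_k^*(t)-\mu_kt)$. By the strong law, for almost every sequence of types the conditional covariances of $\hat S^n$ converge to those of $S$ and Lindeberg's condition holds. So the finite-dimensional distributions converge, with a limit independent of the types and the initial state. Next apply Lemma~\ref{l:mono}, given the types, to $N_k^*(t)$ and $N_k^*(\delta\lfloor t/\delta\rfloor)$. By stationarity and the law of large numbers in each cell of the grid, $\limsup_n\Ebb\rho^2/n\le\Ebb N_1^*(\delta)^2$, which tends to $0$ with $\delta$. Almost surely there is no jump at a grid point, so $\hat S^n$ is $C$-tight. The functional central limit theorem for $A^n$ now gives $\Xi^n\Rightarrow\Xi$.

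Given the types and $\calI$, Lemma~\ref{l:mono} bounds the mean of the left side of \eqref{eq:initial} by $K(\sum_{\calI}U_k(T)^2)^{1/2}=o_p(\sqrt n)$. Likewise $\sum_\calI N_k(T)^2=o_p(n)$. As the $N_k^*(T)$ are i.i.d.\ and square integrable, the bounds on $N_k(T)$ follow. Finally, substitute \eqref{eq:backlogdef} and \eqref{eq:initial} in \eqref{eq:balance}, and use $\sup_{u\le\gamma n^{3/4}}|\Pi(u)-u|=O_p(n^{3/8})$.
\end{proof}

\subsection{The Backlog Process}

To treat all policies at once we strengthen Assumption~\ref{a:mom}. Let $\kappa=\int U(v\wedge1)^2G(dv)$.

\begin{asm}\label{a:log}
$\Ebb[U(1)^2+\kappa\,U(1)\log U(1)]<\infty$.
\end{asm}
For exponential servers $\kappa\le5$, so this is again equivalent to $\Ebb[\mu^2]<\infty$. In general it is implied by $\Ebb[U(1)^2\log U(1)]<\infty$. Indeed, two service times of length at least $x$ add up to more than $x$, so $U(x)\le2/G([x,\infty))$. Hence $G\{v:U(v)\ge y\}\le2/y$, and $\kappa\le4U(1)$.

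\begin{thm}\label{thm:backlog}
Under Assumptions~\ref{a:hw}--\ref{a:log}, for any policies, any $T$ and any Borel set $H\subset\Theta$,
\[
\Big|\sum_{k:\,\theta_k\in H}(B_k-I_k*m_k)\Big|_{*,T\wedge\zeta^n}=o_p(\sqrt n).
\]
Consequently, on $[0,T\wedge\zeta^n]$,
\begin{equation}\label{eq:expansion}
\hat X^n(t)=\Xi^n(t)+\sum_k\hat I_k*m_k(t)-\gamma\int_0^t\hat X^n(s)^+ds+o_p(1).
\end{equation}
\end{thm}
\begin{proof}
Sums over servers in this proof are restricted to $\theta_k\in H$. Put $\Delta_k=B_k-I_k*m_k$. Since $I_k*m_k(t)=\sum_j[m_k(t-c_{kj})-m_k(t-\tau_{kj})]$, we have
\begin{equation}\label{eq:delta}
\Delta_k(t)=\sum_j\big[\one\{\sigma_{kj}\le t\}-\one\{c_{kj}\le t\}-m_k(t-c_{kj})+m_k(t-\tau_{kj})\big].
\end{equation}
Using $c_{k1}=\sigma_{k1}$ and shifting the index, we get $\Delta_k=\sum_jd_{kj}$, where $d_{kj}=a_{kj}-b_{kj}$ and
\[
a_{kj}(t)=U_k(t-\sigma_{kj}-v_{kj})-U_k(t-\tau_{kj}-v_{kj}),\qquad b_{kj}(t)=m_k(t-\sigma_{kj})-m_k(t-\tau_{kj}).
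\]
Both terms are nonnegative. For $t\le T$ they vanish unless $\sigma_{kj}\le T$, and they involve $\tau_{kj}$ only through $\tau_{kj}\wedge T$. If $\sigma_{kj}$ and $\tau_{kj}$ are frozen and $v_{kj}$ is integrated against $G_k$, then $d_{kj}$ has mean zero by \eqref{eq:renewal}. Let $\bar d_{kj}$ be the corresponding integral of $d_{kj}^2$, and put $Q(t)=\sum_{k,j}(d_{kj}(t)^2+\bar d_{kj}(t))$.

\medskip\noindent\emph{Step 1: $|Q|_{*,T\wedge\zeta^n}=o_p(n/\log n)$.}
Let $M=n^{1/40}$, and call server $k$ heavy if $U_k(T)>M$ and light otherwise. For $u\le T$, subadditivity gives $1-U_k(v\wedge T)\le U_k(u-v)-m_k(u)\le1$. Thus $|d_{kj}|\le U_k(v_{kj}\wedge T)\le KU_k(v_{kj}\wedge1)$. The event $\{\sigma_{kj}\le T\}$ does not involve $v_{kj}$, and the conditional mean of $N_k(T)$ is at most $U_k(T)$. So the supremum of the heavy part of $Q$ has mean at most
\[
Kn\,\Ebb[\kappa\,U(T);\,U(T)>M]=o(n/\log n),
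\]
by Assumption~\ref{a:log}.

For a light server, $d_{kj}^2+\bar d_{kj}\le M(a_{kj}+2b_{kj})$. Let $\delta=n^{-1/8}$ and $t\le T\wedge\zeta^n$. Only $O_p(n^{7/8})$ servers belong to $\calI$ or have $J_k(t)>\delta$. Each light one contributes at most $3M^2N_k(T)$ to $Q(t)$. By Cauchy--Schwarz and Lemma~\ref{l:free}, together they contribute $O_p(M^2n^{15/16})$.

For any other light server, $\tau_{kj}\wedge t\le\sigma_{kj}+\delta$ for all $j$. Hence
\[
\sum_j(a_{kj}(t)+2b_{kj}(t))\le3(\Phi_k(t)-\Phi_k(t-\delta)),\qquad \Phi_k(t):=\sum_jU_k(t-\sigma^*_{kj}).
\]
Sum $\Phi_k(t)-\Phi_k(t-\delta)$ over all light servers. By stationarity the mean is at most $n\bar\mu M\delta$. By Lemma~\ref{l:mono} the deviation from the mean is $O_p(M\sqrt n)$, uniformly in $t$. The light part of $Q$ is therefore $O_p(M^2n^{15/16})=O_p(n^{79/80})$.

\medskip\noindent\emph{Step 2: concentration with one server left out.}
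Fix $k$. Let $\mathcal G_k$ be generated by the types, the initial state, $A^n$, $\Pi$, the randomization, all residual times $v_{l0}$, and the entire sequence $(v_{kj})_j$. Let $t\le T$ be $\mathcal G_k$-measurable. List the pairs $(l,j)$ with $l\ne k$, $j\ge1$ and $\sigma_{lj}\le T$ as follows. First come those with $\tau_{lj}\le T$, in the order in which the services begin. The others follow lexicographically. The next pair in the list, together with its values of $\sigma_{lj}$ and $\tau_{lj}\wedge T$, is determined by $\mathcal G_k$ and the durations of the earlier pairs. Given this information, its own duration has law $G_l$.

In this order, the $d_{lj}(t)$ are martingale differences with conditional variances $\bar d_{lj}(t)$. Because $e^{z-z^2/2}\le1+z+z^2/2$ for real $z$, the partial sums of $sd_{lj}-s^2(d_{lj}^2+\bar d_{lj})/2$ exponentiate to a supermartingale for each real $s$. Optimizing over $s$ gives the inequality of~\cite{bt}:
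\begin{equation}\label{eq:bt}
\Pbb\Big(\Big|\sum_{l\ne k}\Delta_l(t)\Big|\ge x,\ Q(t)\le y\Big)\le2e^{-x^2/(2y)}.
\end{equation}

\medskip\noindent\emph{Step 3: reduction to polynomially many times.}
Let $q_{ki}=\inf\{x\ge0:m_k(x)\ge i/n\}$. Consider the times in $[0,T]$ of the form
\[
a+(v_{kj}+\dots+v_{kj'})+q_{ki},\qquad 1\le j\le j'+1\le n+1,\quad 0\le i\le n^2,
\]
where $k\le n$ and $a$ is $0$, $v_{k0}$ or one of the first $n^2$ arrival epochs. For large $n$ they are indexed by a deterministic set with at most $n^8$ elements, and each is $\mathcal G_k$-measurable for its own $k$. Apply \eqref{eq:bt} with $x=\epsilon\sqrt n$ and $y=\epsilon^2n/(20\log n)$, and take a union bound. The omitted term satisfies $|\Delta_k|\le N_k(T)+m_k(T)=o_p(\sqrt n)$, uniformly in $k$. With Step 1, we conclude that $\sum_k\Delta_k=o_p(\sqrt n)$ uniformly over those of these times that lie in $[0,T\wedge\zeta^n]$.

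W.h.p.\ $A^n(T)\le n^2$ and $\max_k(N_k(T)+m_k(T))\le n$. By the non-idling property, each $\tau_{kj}$ equals either $c_{kj}$ or an arrival epoch. So every epoch $p\le T$ appearing in \eqref{eq:delta} has the form $a+v_{kj}+\dots+v_{kj'}$, and the times $p+q_{ki}\le T$ belong to our collection. Replace $t\le T$ by the last time of the collection that does not exceed it. This changes no indicator in \eqref{eq:delta}, and changes each term $m_k(t-p)$ by at most $1/n$. The total change is at most $2\sum_kN_k(T)/n=O_p(1)$. This proves the first assertion, and \eqref{eq:expansion} follows from \eqref{eq:exact}.
\end{proof}

\subsection{Convergence of the System Length Process}

As in~\cite{bq}, we record the distribution of idleness by the measure
\[
\hat C^n(ds,d\theta)=\sum_k\hat I_k(s)\,ds\,\delta_{\theta_k}(d\theta).
\]
The fairness process at time $t$ is the normalization of $\hat C^n([0,t]\times\cdot)$. Convergence of these measures means weak convergence on each $[0,T]\times\Theta$. For compactness, we allow $\Theta$ to contain a null set of types with $\mu_\theta=0$ and $m_\theta=0$.

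\begin{asm}\label{a:reg}
(a) The map $\theta\mapsto\mu_\theta$ is continuous, and the sets $\Theta_M=\{\mu_\theta\le M\}$ are compact.

(b) The function $m_\theta$ has a density $m_\theta'(s)=\mu_\theta+r_\theta(s)$, where $r_\theta(s)$ is continuous in $\theta$ and $\bar r_M(s)=\sup_{\theta\in\Theta_M}|r_\theta(s)|$ is locally integrable for each $M$.

(c) For all $T$,
\[
\sup_{t\le T}\Big(1+\int_0^t\hat I^n(s)ds\Big)^{-1}\sum_{k:\,\mu_k>M}\int_0^t|r_k(t-s)|\hat I_k(s)ds
\]
tends to zero in probability as $n\to\infty$ and then $M\to\infty$.
\end{asm}
Only (c) involves the policy, and it is void if the rates are bounded or service is exponential. Assumption~\ref{a:reg} therefore holds under every policy for exponential servers, with $\Theta=[0,\infty)$ and $r=0$, and for finitely many types with arbitrary absolutely continuous laws. Another example is $G_\theta(t)=G(\theta t)$, where $G$ has mean one and a bounded continuous renewal density. Here (a) and (b) hold, and (c) follows from the uniform integrability condition of~\cite[Assumption 3]{bq}.

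\begin{thm}\label{thm:main}
Let Assumptions~\ref{a:hw}--\ref{a:reg} hold, with arbitrary policies. Every subsequence has a further subsequence along which $(\Xi^n,\hat C^n,\hat X^n)\Rightarrow(\Xi,C,\xi)$, the last component converging in the $M_1$ topology on $(0,\infty)$. For every such limit, $C(ds,d\theta)=\xi^-(s)\nu_s(d\theta)ds$ with probability measures $\nu_s$, and
\begin{equation}\label{eq:main}
\xi(t)=\Xi(t)+\int_0^t\langle m'_\cdot(t-s),\nu_s\rangle\,\xi^-(s)ds+L(t)-\gamma\int_0^t\xi^+(s)ds,
\end{equation}
where $L$ is nondecreasing and right-continuous, $L(0-)=0$ and $\int_{[0,\infty)}\one\{\xi>0\}dL=0$. If, in addition,
\begin{equation}\label{eq:ui}
\lim_{M\to\infty}\limsup_{n\to\infty}\Pbb\Big(\int_{[0,T]\times\Theta_M^c}\mu_\theta\,d\hat C^n>\epsilon\Big)=0\quad\text{for all }T,\epsilon>0,
\end{equation}
then $L=0$ and the convergence of $\hat X^n$ is in the locally uniform topology on $[0,\infty)$.
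\end{thm}
\begin{proof}
Split $\sum_k\hat I_k*m_k=\Lambda^n+R^n$, where
\[
\Lambda^n(t)=\int_{[0,t]\times\Theta}\mu_\theta\,d\hat C^n,\qquad R^n(t)=\int_{[0,t]\times\Theta}r_\theta(t-s)\,\hat C^n(ds,d\theta).
\]
On $[0,T\wedge\zeta^n]$, equation \eqref{eq:expansion} reads $\hat X^n=y^n+\Lambda^n-\gamma\int_0^\cdot(\hat X^n)^+ds$, with $y^n=\Xi^n+R^n+o_p(1)$.

The continuous nondecreasing process $\Lambda^n$ is constant while $\hat X^n>0$, and the abandonment term is constant while $\hat X^n<0$. Going back to the start of the current positive or negative excursion therefore gives $|\hat X^n|_{*,t}\le2|y^n|_{*,t}$. By Assumption~\ref{a:reg}, we can choose $M$ and $K$ so that, for large $n$ and with probability as close to one as we wish, $f(t)=|\hat X^n|_{*,t\wedge\zeta^n}$ satisfies
\[
f(t)\le K+2\int_0^t(1+\bar r_M(s))f(t-s)ds,\qquad t\le T.
\]
Take $\alpha$ with $4\int_0^Te^{-\alpha s}(1+\bar r_M(s))ds\le1$. Multiplying by $e^{-\alpha t}$ and taking suprema gives $f(T)\le2Ke^{\alpha T}$. Hence $\zeta^n>T$ w.h.p., and $|\hat X^n|_{*,T}$, $|R^n|_{*,T}$ and $\Lambda^n(T)$ are tight. Since $\hat C^n([0,T]\times\Theta_M^c)\le\Lambda^n(T)/M$, the measures $\hat C^n$ are tight too.

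Next let $\chi_M(\theta)=(M+1-\mu_\theta)^+\wedge1$. By (b), the map $s\mapsto r_\cdot(s)$ belongs to $L^1([0,T];C(\Theta_{M+1}))$. It is thus within $\epsilon$, in that norm, of a jointly continuous $\tilde r$ that vanishes near $s=0$. By (c), inserting $\chi_M$ in the definition of $R^n$ causes a uniformly small error, in probability, when $M$ is large. Replacing $r$ by $\tilde r$ then causes an error of at most $\epsilon|\hat I^n|_{*,T}$. The resulting expression is a continuous map of $\hat C^n$ into $C[0,T]$. It follows that $R^n$ is $C$-tight, and so is $V^n:=\hat X^n-\Lambda^n$.

Pass to a subsequence, and use Skorokhod's representation, so that almost surely $(\Xi^n,R^n,V^n)\to(\Xi,R,V)$ locally uniformly, $\hat C^n\to C$, and $d\Lambda^n\to d\Lambda$ vaguely on $[0,\infty)$. Put $\Lambda(t)=d\Lambda([0,t])$ and $\xi=V+\Lambda$. Then $\hat X^n(t)\to\xi(t)$ at each continuity point $t>0$. As $\Lambda^n$ is monotone and $V$ is continuous, convergence also holds in $M_1$~\cite[Chapter 12]{whitt}. By bounded convergence, $V=\Xi+R-\gamma\int_0^\cdot\xi^+ds$ and the time marginal of $C$ is $\xi^-(s)ds$. Disintegration provides $\nu_s$.

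Because this marginal has a locally bounded density, the approximation of $r$ by $\tilde r$ applies to $C$ as well. So the integrals of $\chi_Mr$, and likewise those of $(\chi_{M'}-\chi_M)|r|$, converge uniformly in $t\le T$. Letting $M'\to\infty$ transfers the tail bound (c) to $C$. Letting $M\to\infty$ then gives $R(t)=\int_{[0,t]\times\Theta}r_\theta(t-s)C(ds,d\theta)$.

By lower semicontinuity, $dL:=d\Lambda-\int_\Theta\mu_\theta\,C(dt,d\theta)$ is a nonnegative measure, which proves \eqref{eq:main}. Suppose $t$ is in the support of $d\Lambda$. Take a small interval $[a,b]$ that is a neighborhood of $t$ in $[0,\infty)$, with $b$ a continuity point of $\xi$. For large $n$, $\hat X^n$ is negative somewhere in $[a,b]$. After the last such time $\Lambda^n$ is constant up to $b$, so $\hat X^n(b)$ is at most the oscillation of $V^n$ on $[a,b]$. Letting $n\to\infty$ and shrinking the interval gives $\xi(t)\le0$. Thus $dL$ does not charge $\{\xi>0\}$.

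Under \eqref{eq:ui}, no mass is lost in the limit and $L=0$. Then $\Lambda$ is continuous with $\Lambda(0)=0$, so $\Lambda^n\to\Lambda$ locally uniformly.
\end{proof}

For exponential servers, $S$ is a Brownian motion with variance $\bar\mu t$, and the first integral in \eqref{eq:main} equals $\langle\iota,\eta_t\rangle\int_0^t\xi^-(s)ds$, where $\eta_t$ is the normalization of $C([0,t]\times\cdot)$. The uniform integrability assumed in~\cite{bq} implies \eqref{eq:ui}. We thus recover \eqref{eq:bq}, with $\beta=\hat\lambda-\tilde\sigma$ and, as in~\cite{atar}, $\sigma^2=\bar\mu(1+c_a^2)$.

\subsubsection*{Limits for the Fastest-Server-First and Slowest-Server-First Policies}

Let $g$ be nondecreasing and right-continuous with $g(0)=0$. For a c\`adl\`ag function $y$, let $x=\Psi_g(y)$ denote the solution of
\begin{equation}\label{eq:psi}
x(t)=y(t)+x^-*g(t)-\gamma\int_0^tx^+(s)ds .
\end{equation}
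For large $\alpha$, the right side is a contraction in the norm $\sup_{t\le T}e^{-\alpha t}|x(t)|$. So $\Psi_g$ is well defined and Lipschitz for $|\cdot|_{*,T}$. If $y$ is continuous, and either $y(0)\ge0$ or $g$ is continuous, then the Picard iterates are continuous, and so is $x$.

For a Borel set $H\subset\Theta$, let $I_H$ and $D_H$ be the sums of $I_k$ and $D_k$ over $\theta_k\in H$, and let $\bar\mu_H=\Ebb[\mu;\theta\in H]$. We say that $H$ has priority if arrivals are sent to a server with type in $H$ whenever one is idle.

\begin{lemma}\label{l:prio}
Suppose that $\bar\mu_H<\bar\mu$, that $|\hat X^n|_{*,T}$ is tight, and that on $[0,T]$ the process $n^{-1/2}(D_H(t)-n\bar\mu_Ht)$ is a $C$-tight process minus a nondecreasing one. Then there are $\delta_n=O_p(n^{-1/2})$ and $\epsilon_n=o_p(1)$ with the following property. If $H$ has priority throughout $[a,b]\subset[0,T]$, then on $[a+\delta_n,b]$ we have $I_H\le\epsilon_n\sqrt n$, and $I_H$ is never positive for longer than $\epsilon_n/\sqrt n$ at a stretch.
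\end{lemma}
\begin{proof}
Let $c=\bar\mu-\bar\mu_H$. There is a $C$-tight $V^n$ such that, if $I_H>0$ on $[s,t]\subset[a,b]$, then
\[
0<I_H(t)\le I_H(s)+(D_H-A^n)(t)-(D_H-A^n)(s)\le I_H(s)-cn(t-s)+\sqrt n(V^n(t)-V^n(s)).
\]
Hence $t-s<\delta_n:=(|\hat I^n|_{*,T}+2|V^n|_{*,T})/(c\sqrt n)$, and $I_H$ vanishes somewhere in $[a,a+\delta_n]$. Each later excursion starts with a jump no larger than a jump of $D_H$, which is $o_p(\sqrt n)$. Over its duration $V^n$ changes by $o_p(1)$. The same display now gives both bounds.
\end{proof}

\begin{thm}\label{thm:priority}
Let Assumptions~\ref{a:hw}--\ref{a:reg} hold, and let $\mu_{\min}$ and $\mu_{\max}$ be the essential infimum and supremum of $\mu$.

(i) Under FSF, if $\theta_*$ is the only type with rate $\mu_{\min}$, then $\hat X^n\Rightarrow\Psi_{m_{\theta_*}}(\Xi)$. The same holds under SSF if $\mu_{\max}<\infty$ and $\theta_*$ is the only type with rate $\mu_{\max}$.

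(ii) Under SSF with $\mu_{\max}=\infty$, $\hat X^n$ converges weakly, in the $M_1$ topology on $(0,\infty)$, to the reflected process determined by
\[
\xi(t)=\Xi(t)-\gamma\int_0^t\xi(s)ds+L(t)\ge0,\qquad \int_{[0,\infty)}\one\{\xi>0\}dL=0,
\]
with $L$ nondecreasing and $L(0-)=0$.
\end{thm}
\begin{proof}
Take $H=\Theta_M^c$ with $M>\mu_{\min}$ under FSF, and $H=\Theta_M$ with $M<\mu_{\max}$ under SSF. Then $H$ always has priority and $\bar\mu_H<\bar\mu$. By \eqref{eq:backlogdef}, \eqref{eq:initial} and Theorem~\ref{thm:backlog},
\begin{equation}\label{eq:DH}
n^{-1/2}(D_H(t)-n\bar\mu_Ht)=n^{-1/2}\sum_k\big(\one_H(\theta_k)N_k^*(t)-\bar\mu_Ht\big)-Y^n_H(t)-\sum_{\theta_k\in H}\hat I_k*m_k(t)+o_p(1),
\end{equation}
where a subscript $H$ restricts a sum to $\theta_k\in H$. The first term is $C$-tight, as in Lemma~\ref{l:free}. The last sum is $R_H^n+\Lambda_H^n$, with $\Lambda_H^n$ nondecreasing. For $H=\Theta_M$, the processes $Y_H^n$ and $R_H^n$ are $C$-tight by Assumption~\ref{a:reg}(b) and the continuity of translations in $L^1$. For the complement, subtract them from $Y^n$ and $R^n$. So Lemma~\ref{l:prio} applies.

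Server $k$ has at most $N_k(T)$ idle periods in $[0,T]$. Therefore
\[
\int_{[0,T]\times H}(1+\mu_\theta)d\hat C^n\le\delta_n\Big|\sum_k(1+\mu_k)\hat I_k\Big|_{*,T}+\frac{\epsilon_n}{n}\sum_k(1+\mu_k)N_k(T).
\]
By Cauchy--Schwarz, the two terms are $O_p(n^{-1/4})$ and $O_p(\epsilon_n)$. In case (i), this gives \eqref{eq:ui} and $\nu_s=\delta_{\theta_*}$ in Theorem~\ref{thm:main}. In case (ii) it gives $C=0$, so $\xi\ge0$. The limiting equations have unique solutions, in (ii) by the Lipschitz property of the reflection map and Gronwall's inequality. Hence the whole sequence converges.
\end{proof}

\begin{remark}\label{r:ex}\normalfont
Theorem~\ref{thm:main} is false without Assumption~\ref{a:reg}. Take two equally likely types, type 1 with service time exactly $1$ and type 2 exponential with mean $1$. Let $A^n$ be Poisson with rate $n$, $\gamma=0$ and $X^n(0)=n$. Let priority alternate between the types on consecutive intervals of length $n^{-1/4}$. As $B_k\ge0$, \eqref{eq:exact} gives $\hat I^n\le(\Xi^n)^-+o_p(1)$. Theorem~\ref{thm:backlog} then shows that $|\hat X^n|_{*,3/2}$ is tight and that, on $[0,3/2]$,
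\[
\hat X^n(t)=\Xi^n(t)+n^{-1/2}\int_0^tI_{\{2\}}(s)ds+n^{-1/2}I_{\{1\}}(t-1)+o_p(1).
\]
On $[0,1/2]$ this implies $\hat X^n\le\Xi^n+\frac12|(\Xi^n)^-|_{*,1/2}+o_p(1)$. So, with probability bounded away from zero, $\hat I^n$ exceeds a positive constant on an interval of fixed length near the minimum of $\Xi^n$. By \eqref{eq:DH}, Lemma~\ref{l:prio} applies to both types on $[0,1/2]$. At the ends of successive priority intervals, $n^{-1/2}I_{\{1\}}$ is thus alternately $o_p(1)$ and $\hat I^n-o_p(1)$. One time unit later, $\hat X^n$ makes an unbounded number of oscillations of fixed size. No subsequence converges in $J_1$ or $M_1$.
\end{remark}

\section{Blind Routing Policies}

LISF sends an arrival to the server that has been idle longest, with the initially idle servers ordered arbitrarily. Random routing chooses uniformly among the idle servers. Assumptions~\ref{a:log} and~\ref{a:reg} are not used in this section. The relevant kernel is
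\[
\bar m(t)=\Ebb[\mu\,m(t)]/\bar\mu ,
\]
which is finite exactly when Assumption~\ref{a:mom} holds.

\subsection{A Related Delayed Process}

We first compute the backlog of independent servers whose idle periods are prescribed in advance. Let $e_{kj}\ge0$ be i.i.d., with mean one and finite variance, and independent of the other primitives. Let $w(s,e)\ge0$ be continuous, with
\[
w(s,e)\le K(1+e),\qquad |w(s,e)-w(s',e)|\le K\omega(|s-s'|)(1+e),
\]
where $\omega$ is nondecreasing and $\omega(0+)=0$. Put $\bar w(s)=\Ebb\,w(s,e_{11})$ and
\[
c^w_{kj}=\sigma^*_{kj}+n^{-1/2}\sum_{i<j}w(\sigma^*_{ki},e_{ki}),\qquad B_k^w(t)=\#\{j:\sigma^*_{kj}\le t<c^w_{kj}\}.
\]

\begin{lemma}\label{l:delay}
Under Assumption~\ref{a:mom}, $n^{-1/2}\sum_kB_k^w\le\bar\mu\,\bar w*\bar m+o_p(1)$ on $[0,T]$. If $\bar w(0)=0$ or $\bar m$ is continuous, the same holds with equality.
\end{lemma}
\begin{proof}
The process $B_k^w$ is the difference of two counting processes bounded by $N_k^*$. The sums $\sum_{j\le N_k^*(T)}(1+e_{kj})$ are i.i.d.\ and square integrable, so their maximum over $k\le n$ is $o_p(\sqrt n)$. Thus, for fixed $\delta>0$, w.h.p.\ $B_k^w(t)\le N_k^*(t)-N_k^*(t-\delta)$ for all $k$ and $t\le T$. In Lemma~\ref{l:mono} this gives $\rho^2/n\le\Ebb N_1^*(2\delta)^2+o_p(1)$, and hence $\rho=o_p(\sqrt n)$. Since $\Ebb\rho^2\le\Ebb F^2=O(n)$, also $\Ebb\rho=o(\sqrt n)$. Therefore $n^{-1/2}\sum_kB_k^w=\sqrt n\,\Ebb B_1^w+o_p(1)$.

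To compute the mean, let $\varsigma_1<\varsigma_2<\cdots$ be the partial sums of i.i.d.\ variables with law $G$, let $e_l$ be independent copies of $e_{11}$, and put $\Sigma(s)=\sum_{l:\,\varsigma_l<s}w(s-\varsigma_l,e_l)$. Given the type, the renewal epochs have intensity $\mu$. Seen from an epoch at $s$, the earlier epochs are distributed as the positive numbers $s-\varsigma_l$. This follows from the density $\mu(1-G)$ of $v_{10}$ by reversing the order of the service times. Substituting $s=t-z/\sqrt n$, we obtain
\[
\sqrt n\,\Ebb B_1^w(t)=\Ebb\Big[\mu\int_0^{t\sqrt n}\one\{z<\Sigma(t-z/\sqrt n)\}dz\Big].
\]
The inner integral is at most $\Sigma^*=K\sum_{\varsigma_l\le T}(1+e_l)$, and $\Ebb[\mu\Sigma^*]=2K\bar\mu\,\bar m(T)<\infty$. The event $\{\Sigma^*>\delta\sqrt n\}$ can therefore be ignored, uniformly in $t$. On its complement only $z\le\delta\sqrt n$ contributes, and the integral lies between
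\[
\sum_{\varsigma_l<t-\delta}w(t-\varsigma_l,e_l)-\omega(\delta)\Sigma^*\qquad\text{and}\qquad\sum_{\varsigma_l\le t}w(t-\varsigma_l,e_l)+\omega(\delta)\Sigma^* .
\]
After multiplication by $\mu$, the second sum has mean $\bar\mu\,\bar w*\bar m(t)$. The mean of the first is smaller by at most $\bar\mu|\bar w|_{*,\delta}\,(\bar m(t)-\bar m(t-2\delta))$. Under either additional hypothesis, this tends to zero with $\delta$, uniformly in $t\le T$.
\end{proof}

\subsection{The Limit for Blind Policies}

\begin{thm}\label{thm:blind}
Let Assumption~\ref{a:hw} hold.

(i) Suppose that Assumptions~\ref{a:mom} and~\ref{a:init} hold, that $n^{-1/2}\sum_{k\in\calI}\mu_k$ is tight, and that either $\xi_0\ge0$ almost surely or $\bar m$ is continuous. Under both LISF and random routing, $\hat X^n\Rightarrow\xi$ in the locally uniform topology, where $\xi$ is the unique solution of
\[
\xi(t)=\Xi(t)+\int_{(0,t]}\xi^-(t-s)\,d\bar m(s)-\gamma\int_0^t\xi^+(s)ds .
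\]

(ii) If Assumption~\ref{a:mom} fails and $X^n(0)=n$, then under any policies
\[
\liminf_{n\to\infty}\Pbb(|\hat X^n|_{*,T}>K)\ge1/26\qquad\text{for all }K,T>0 .
\]
\end{thm}
In particular, for systems started with $X^n(0)=n$, LISF and random routing have a limit on the diffusion scale if and only if $\Ebb[\mu\,m(1)]<\infty$. For exponential servers $\bar m(t)=t\,\Ebb[\mu^2]/\bar\mu$, in agreement with~\cite{atar,bq}.

\begin{proof}
(i) Under LISF put $e_{kj}=1$. We realize random routing with i.i.d.\ unit exponential variables $e_{kj}$. When server $k$ becomes idle at $c_{kj}$, it receives a clock of value $e_{kj}$. An arrival that finds idle servers goes to the one with the smallest clock, and that value is subtracted from all the clocks. Suppose the $l$th such arrival finds $p_l$ idle servers and subtracts $z_l/p_l$. By lack of memory, the chosen server is uniform and the $z_l$ are i.i.d.\ unit exponentials.

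Fix $T$, and choose $\alpha$ with $4\int_{(0,T]}e^{-\alpha s}d\bar m(s)+\gamma/\alpha\le1/2$. Fix $\epsilon>0$ and a continuous function $y$, with $y(0)\ge0$ unless $\bar m$ is continuous. Then $x=\Psi_{\bar m}(y)$ is continuous. Let
\[
h(t)=3\epsilon e^{\alpha t},\qquad t^*=\inf\{t\le T:|\hat X^n(t)-x(t)|\ge h(t)\}.
\]
We claim that
\begin{equation}\label{eq:claim}
\Pbb(|\Xi^n-y|_{*,T}<\epsilon,\ t^*\le T)\to0 .
\end{equation}
We work on this event. On it, $\zeta^n>t^*$ for large $n$.

\medskip\noindent\emph{Step 1: the idle periods.}
Consider i.i.d.\ variables with mean one and finite variance. Among the first $Kn$ of them, any $p$ consecutive ones sum to $p+o_p(1)(p+\sqrt n)$, uniformly in $p$ and in the position. For $p\le\sqrt n$ this follows from Donsker's theorem, and longer blocks can be subdivided. We apply this to the $u_i$ and the $z_l$.

For $c=c_{kj}<t^*$, write $e=e_{kj}$ and $\phi=\tau_{kj}\wedge t^*-c$. Let $p$ be the number of arrivals before $t^*$ during this idle period, including the arrival that ends it if $\tau_{kj}<t^*$. Then, uniformly in $k$ and $j$,
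\begin{equation}\label{eq:length}
\bar\mu\sqrt n\,\phi=p/\sqrt n+o_p(1)(1+p/\sqrt n).
\end{equation}
Under LISF, $p$ is at most the server's initial position in the line of idle servers, with equality if $\tau_{kj}<t^*$. For $c>0$ this position is within $\sqrt n\,h(c)+1$ of $\sqrt n\,x^-(c)$. For $c=0$ it is at most $|\calI|$. Under random routing, the sum of $z_l/p_l$ over these $p$ arrivals is at most $e$, with equality if $c<\tau_{kj}<t^*$. Moreover $p_l\le K\sqrt n$. In both cases, w.h.p., $p\le K\sqrt n(1+e)$ and so $\phi\le Kn^{-1/2}(1+e)$. As in Lemmas~\ref{l:free} and~\ref{l:delay}, $\max_k\sum_{j\le N_k(T)}(1+e_{kj})=o_p(\sqrt n)$. It follows that
\begin{equation}\label{eq:J}
\max_kJ_k(t^*)=o_p(1).
\end{equation}
In particular, each $p_l/\sqrt n$ above is within $h(c)+o_p(1)$ of $x^-(c)$. For both policies and $k\notin\calI$, we deduce from \eqref{eq:length} that
\[
\bar\mu\sqrt n\,\phi\le(x^-(c)+h(c))e+o_p(1)(1+e),
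\]
and, if $\tau_{kj}<t^*$, that
\[
\bar\mu\sqrt n\,\phi\ge(x^-(c)-h(c))e-o_p(1)(1+e).
\]
The last bound also holds when $\tau_{kj}=c$, since then $x^-(c)\le h(c)+o(1)$. By \eqref{eq:J}, $c_{kj}-\sigma_{kj}=o_p(1)$ uniformly. Define
\[
w_\pm(s,e)=\bar\mu^{-1}\big(x^-(s)e\pm2h(s)(1+e)\big)^+
\]
for $s\le T$, extended as constants in $s$ beyond $T$. Then w.h.p., for all these idle periods, $\sqrt n\,\phi\le w_+(\sigma_{kj},e_{kj})$, and $\sqrt n\,\phi\ge w_-(\sigma_{kj},e_{kj})$ whenever $\tau_{kj}<t^*$.

\medskip\noindent\emph{Step 2: the backlog.}
Let $k\notin\calI$. Induction on $j$ shows that $c^{w_+}_{kj}\le t^*$ implies $c_{kj}\le c_{kj}^{w_+}$. Also, $c_{kj}\le t^*$ implies $c^{w_-}_{kj}\le c_{kj}$. Both statements use the positivity of service times, which makes all earlier idle periods end strictly before $t^*$. Hence
\[
B_k^{w_-}(t^*)\le B_k(t^*)\le B_k^{w_+}(t^*).
\]
The servers in $\calI$ are negligible. Indeed, for fixed $\delta>0$, \eqref{eq:backlogdef}, \eqref{eq:J}, the bound on $B_k^w$ in the proof of Lemma~\ref{l:delay}, and \eqref{eq:initial} give
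\[
n^{-1/2}\sum_{k\in\calI}\big(B_k(t^*)+B_k^{w_-}(t^*)\big)\le2\delta n^{-1/2}\sum_{k\in\calI}\mu_k+|Y^n(t^*)-Y^n(t^*-\delta)|+o_p(1),
\]
and we may let $\delta\to0$. We have $|\bar\mu\bar w_\pm-x^-|\le4h$, and $\bar w_-(0)=0$ if $y(0)\ge0$. Lemma~\ref{l:delay} therefore yields
\[
\Big|n^{-1/2}\sum_kB_k(t^*)-x^-*\bar m(t^*)\Big|\le4\,h*\bar m(t^*)+o_p(1).
\]
Subtracting \eqref{eq:psi} from \eqref{eq:exact}, and using the choice of $\alpha$, we get
\[
h(t^*)\le|\hat X^n(t^*)-x(t^*)|\le\epsilon+h(t^*)/2+o_p(1).
\]
Since $h\ge3\epsilon$, this proves \eqref{eq:claim}.

\medskip\noindent\emph{Step 3: conclusion.}
The law of $\Xi$ is carried by the separable set of functions $y$ allowed above. So, for large $n$, finitely many $\epsilon$-balls centered in that set contain $\Xi^n$ with probability as close to one as we wish. Apply \eqref{eq:claim} to each center, use the Lipschitz property of $\Psi_{\bar m}$, and let $\epsilon\to0$. This gives $|\hat X^n-\Psi_{\bar m}(\Xi^n)|_{*,T}\toP0$. Lemma~\ref{l:free} and the continuous mapping theorem complete the proof of (i).

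\medskip
(ii) The variables $Z_k=N_k^*(T)$ are i.i.d.\ with mean $\bar\mu T$ and infinite variance. Write $Z_k=Z_k\wedge M+(Z_k-M)^+$, with $M$ so large that the second part has mean at most one. Feige's inequality~\cite{feige} states that a sum of independent nonnegative variables, each with mean at most one, is less than its mean plus one with probability at least $1/13$. Apply it to the second parts, and apply the central limit theorem to the first parts, whose variance tends to infinity with $M$. Both events concerned are decreasing in $(Z_k)$, so they are positively correlated by Harris's inequality. Letting $n\to\infty$ and then $M\to\infty$, we find
\[
\liminf_{n\to\infty}\Pbb\Big(\sum_kZ_k\le n\bar\mu T-K'\sqrt n\Big)\ge\frac1{26}\qquad\text{for every }K'.
\]
On the event $|\hat X^n|_{*,T}\le K$, however, $D_k(T)\le Z_k$ and \eqref{eq:balance} give
\[
\sum_kZ_k\ge A^n(T)-K\sqrt n-\Pi(\gamma TK\sqrt n)=n\bar\mu T-O_p(\sqrt n).
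\]
Letting $K'\to\infty$ proves (ii).
\end{proof}

\section{Conclusion}

With server-dependent service distributions, renewal functions take over the role of service rates. The fairness term in \eqref{eq:bq} becomes a Volterra integral, and idleness that escapes to very fast servers appears as a reflection term. For LISF and random routing the kernel is explicit, and its finiteness is the exact condition for a limit.

Some questions remain. We have not determined whether the logarithm in Assumption~\ref{a:log} can be removed. Assumption~\ref{a:reg} cannot be dropped, by Remark~\ref{r:ex}, but we do not claim that it is the weakest possible. Theorem~\ref{thm:blind} does not cover a start with $\xi_0<0$ when $\bar m$ has atoms, a case that Reed~\cite{reed} handles for identical servers. Finally, our results concern finite horizons and equilibrium initial residual times, and the convergence of stationary distributions is left open.

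\end{document}
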